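# A lowest weight proof of the Drinfeld isomorphism for quantum affine algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof, for all affine types, that the homomorphism ψ from the Drinfeld realization of a quantum affine algebra onto its Drinfeld–Jimbo presentation is injective. An element of minimal height in the positive part of the kernel is a lowest weight vector for the adjoint action of a copy of $U_q(\mathfrak{sl}_2)$, and its weight is positive. After a translation it is also integrable, so it vanishes. The Drinfeld triangular decomposition is proved at the same time.

## 1. Introduction

Fix an affine type $X_{\tilde n}^{(k)}$, twisted or untwisted. Let $U=\mathcal U_q^{Dr}$ be the Drinfeld realization and $V=\mathcal U_q^{DJ}$ the Drinfeld–Jimbo algebra, both over $\mathbb C(q)$. Let $\psi:U\to V$ be the surjective homomorphism of Beck and Damiani, recalled in §2.

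**Theorem.** *The homomorphism $\psi$ is injective, hence an isomorphism. Moreover, multiplication $U^-\otimes U^0\otimes U^+\to U$ is bijective.*

These are Theorems 9.1 and 9.2 of [D15].

### Previous results

Drinfeld [Dr] stated the isomorphism. Beck [Be] treated the untwisted case, constructing $\psi$ from the braid group action and arguing for injectivity by specialization at $q=1$. Jing [Ji] and Jing–Zhang [JZ] approached the problem through $q$-bracket computations. Damiani [D12] constructed $\psi$ in all types, proved that it is surjective, and discussed the earlier arguments. Hernandez [He] proved the triangular decomposition for untwisted quantum affinizations, and [CJKT] later treated twisted affinizations.

The simplest complete proof of injectivity in all types that I know is Damiani's [D15]. (I had no access to the literature while writing, so this account is from memory.) That proof uses:

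- the affine PBW basis and the Levendorskii–Soibelman formula;
- integral forms and specialization at $q=1$;
- the Serre presentation and loop realization of affine Lie algebras;
- a long type-by-type analysis of the specialized relations;
- the construction of a module over the finite-dimensional Lie algebra $\mathfrak g_0$, checked relation by relation.

### What is new

The proof below uses none of these five ingredients. It works directly over $\mathbb C(q)$ and consists of three elementary lemmas. Like [D15], it starts from the homomorphism constructed in [D12]. The only structure theorem it needs about $V$ is the ordinary triangular decomposition.

The key observation is the following. The quantum adjoint action of $X^+_{i,0}$ is not locally nilpotent on $U^+$, since no power of it kills $X^+_{i,0}$ itself. However, it *is* locally nilpotent on the subalgebra generated by the strictly negative modes. Every element of $U^+$ can be moved into that subalgebra by an automorphism preserving $\ker\psi$.

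Using integrability to kill an ideal goes back to the proof of Serre's theorem, and [D15, §8] uses integrability at $q=1$. Translations are also used in [D15], there to reach finite-dimensional weight spaces. Local finiteness of the quantum adjoint action was studied by Joseph and Letzter [JL]. The differentiation in Lemma 3 is the familiar argument for Heisenberg algebras (compare [Ka, §9.13]).

No result proved in [D15] is used. Its supplementary results 9.3–9.6, on subalgebras, integral forms and classical presentations, are not needed for the Theorem and are not reproved.

## 2. Setting and quoted facts

We follow the conventions of [D12] and [D15]. Tensor products are over $\mathbb C(q)$. We write
$$[x,y]_c=xy-c\,yx,\qquad [m]_v=\frac{v^m-v^{-m}}{v-v^{-1}}.$$

The vertex set of the affine diagram is $\{0\}\cup I_0$, where $I_0=\{1,\dots,n\}$. The Cartan matrix $(a_{ij})_{i,j\in I_0}$ is of finite type. Thus the symmetric form $(\alpha_i|\alpha_j)=d_ia_{ij}$ is positive definite on $Q_0=\bigoplus_{i\in I_0}\mathbb Z\alpha_i$. Put $q_i=q^{d_i}$.

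Put $\tilde d_i=1$ if $k=1$ or the type is $A_{2n}^{(2)}$, and $\tilde d_i=d_i\in\{1,k\}$ otherwise. Let $\tilde d_{ij}=\max(\tilde d_i,\tilde d_j)$. Call $i\in I_0$ *exceptional* if the type is $A_{2n}^{(2)}$ and $d_i=1$.

### The algebra V

Let $V^+,V^-,V^0$ be the subalgebras generated by the Chevalley generators $E_i$, $F_i$, $K_i^{\pm1}$ respectively ($0\le i\le n$). We use the standard triangular decomposition [Lu, §3.2]:

**(V)** Multiplication $V^-\otimes V^0\otimes V^+\to V$ is bijective. The elements $K_\alpha$, for $\alpha$ in the affine root lattice, form a basis of $V^0$.

### The algebra U

The algebra $U$ is generated by $C^{\pm1}$, $k_i^{\pm1}$, $X^\pm_{i,r}$ and $H_{i,r}$. Here $i\in I_0$, the *mode* $r$ lies in $\tilde d_i\mathbb Z$, and $r\ne0$ for $H_{i,r}$. Symbols with $\tilde d_i\nmid r$ are zero. We use these subalgebras:

- $U^\pm$, generated by the $X^\pm_{i,r}$;
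- $\mathcal H^\pm$, generated by the $H_{i,r}$ with $\pm r>0$;
- $\mathcal T$, generated by $C^{\pm1}$ and the $k_i^{\pm1}$;
- $U^0$, generated by $\mathcal H^-$, $\mathcal T$ and $\mathcal H^+$.

Drinfeld's presentation and the reduced presentation used in [D15] define the same algebra [D12]. We need only the following relations, each taken from one of those two presentations.

**(R1)** $C$ is central, the $k_i$ commute with each other and with the $H_{j,s}$, and $k_iX^\pm_{j,s}k_i^{-1}=q_i^{\pm a_{ij}}X^\pm_{j,s}$.

**(R2)** We have
$$[H_{i,r},H_{j,s}]=\delta_{r+s,0}\,b_{ijr}\frac{C^r-C^{-r}}{q_j-q_j^{-1}},\qquad [H_{i,r},X^\pm_{j,s}]=\pm b_{ijr}\,C^{(r\mp|r|)/2}X^\pm_{j,r+s},$$
where
$$b_{ijr}=b_{ij,-r}=\begin{cases}0&\text{if }\tilde d_{ij}\nmid r,\\ [2r]_q\,(q^{2r}+(-1)^{r-1}+q^{-2r})/r&\text{if } i=j\text{ is exceptional},\\ [\tilde r a_{ij}]_{q_i}/\tilde r&\text{otherwise, with }\tilde r=r/\tilde d_{ij}.\end{cases}$$

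**(R3)** The commutator $[X^+_{i,r},X^-_{j,s}]$ lies in $U^0$ and vanishes for $i\neq j$. Moreover,
$$[X^+_{i,0},X^-_{i,0}]=\frac{k_i-k_i^{-1}}{q_i-q_i^{-1}}.$$

**(R4)** For $i\ne j$ and $l=1-a_{ij}$,
$$\sum_{p=0}^{l}(-1)^p{l\brack p}_{q_i}(X^+_{i,0})^{l-p}\,X^+_{j,s}\,(X^+_{i,0})^p=0.$$

In the remaining relations $x_r=X^+_{i,r}$.

**(R5)** If $i$ is not exceptional and $d=\tilde d_i$, then
$$[x_{r+d},x_s]_{q_i^2}+[x_{s+d},x_r]_{q_i^2}=0.$$

**(R6)** If $i$ is exceptional, then
$$[x_{r+2},x_s]_{q^2}+[x_{s+2},x_r]_{q^2}=(q^4-q^{-2})(x_{r+1}x_{s+1}+x_{s+1}x_{r+1}).$$

**(R7)** If $i$ is exceptional, then
$$\sum_{\sigma\in S_3}\big[[x_{r_{\sigma(1)}+1},x_{r_{\sigma(2)}}]_{q^2},x_{r_{\sigma(3)}}\big]_{q^4}=0.$$

In Damiani's notation, (R4) is a case of $(S^+_{const})$, and (R5)–(R7) are $(X1)$–$(X3)$.

The algebra $U$ has a semilinear anti-involution $\Omega$ with
$$q\mapsto q^{-1},\quad C\mapsto C^{-1},\quad k_i\mapsto k_i^{-1},\quad X^\pm_{i,r}\mapsto X^\mp_{i,-r},\quad H_{i,r}\mapsto H_{i,-r}.$$
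The corresponding anti-involution $\Omega$ of $V$ exchanges $E_i$ and $F_i$ and inverts $q$ and the $K_i$.

### The homomorphism ψ

By [Be] for $k=1$ and [D12] in general, there is a surjective algebra homomorphism $\psi:U\to V$ with
$$C\mapsto K_\delta,\quad k_i\mapsto K_i,\quad X^+_{i,\tilde d_ir}\mapsto o(i)^rT_{\lambda_i}^{-r}(E_i),\quad X^-_{i,\tilde d_ir}\mapsto o(i)^rT_{\lambda_i}^{r}(F_i).$$
Here $\delta$ is the null root, the $o(i)$ are suitable signs, and the $T_{\lambda_i}$ are the braid automorphisms attached to the fundamental translations. The construction has the following properties [D12].

**(P1)** $\psi(X^+_{i,r})\in V^+$ for $r\ge0$, and $\psi(H_{i,r})\in V^+$ for $r>0$. (Up to sign, these elements are positive root vectors.)

**(P2)** $\psi\Omega=\Omega\psi$. Hence $\psi(X^-_{i,r})\in V^-$ for $r\le0$, and $\psi(\mathcal H^-)\subseteq V^-$.

**(P3)** $\psi t=\theta\psi$, where $\theta=T_{\lambda_1}\cdots T_{\lambda_n}\in\operatorname{Aut}V$ and $t\in\operatorname{Aut}U$ is the *translation*
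$$X^\pm_{i,r}\mapsto o(i)X^\pm_{i,r\mp\tilde d_i},\quad H_{i,r}\mapsto H_{i,r},\quad k_i\mapsto k_iC^{-\tilde d_i},\quad C\mapsto C.$$
In particular, $t$ and $t^{-1}$ preserve $\ker\psi$.

Nothing else is quoted.

### Immediate consequences

By (R1), $U$ is the direct sum of the weight spaces
$$U_\beta=\{x: k_ixk_i^{-1}=q^{(\alpha_i|\beta)}x\text{ for all }i\in I_0\},\qquad\beta\in Q_0.$$
The subspaces $U^+$ and $\ker\psi$ are stable under conjugation by the $k_i$, so they are graded. The space $U^+_\beta=U^+\cap U_\beta$ is spanned by the monomials $X^+_{i_1,r_1}\cdots X^+_{i_l,r_l}$ with $\alpha_{i_1}+\dots+\alpha_{i_l}=\beta$. We call $l$ the height of $\beta$.

Reordering products by (R1)–(R3) gives
$$U=U^-U^0U^+,\qquad U^0=\mathcal H^-\mathcal T\mathcal H^+,\qquad [X^-_{i,0},U^+_\beta]\subseteq U^0\,U^+_{\beta-\alpha_i}.\tag{1}$$

## 3. Negative modes are integrable

Let $U^+_{<0}$ be the subalgebra generated by all $X^+_{j,s}$ with $s<0$. Fix $i\in I_0$ and put
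$$e=X^+_{i,0},\qquad f=X^-_{i,0},\qquad v=q_i.$$
The adjoint actions of $e$ and $f$ on $U$ are the operators
$$D(x)=ex-k_ixk_i^{-1}e,\qquad D'(x)=[f,x]\,k_i.$$
They shift weights by $\alpha_i$ and $-\alpha_i$ respectively.

**Lemma 1.** *Every element of $U^+_{<0}$ is killed by a power of $D$.*

*Proof.* Let $\mathcal N\subseteq U$ be the set of elements killed by a power of $D$. It is a graded subspace containing $1$, and $Dx\in\mathcal N$ implies $x\in\mathcal N$. We have
$$D(xy)=D(x)\,y+k_ixk_i^{-1}\,D(y).$$
So for homogeneous $x,y$, the element $D^l(xy)$ is a linear combination of the products $D^p(x)D^{l-p}(y)$. Hence $\mathcal N$ is a subalgebra, and it suffices to show that it contains the generators of $U^+_{<0}$.

Let $j\neq i$ and $l=1-a_{ij}$. Write $L$ and $R$ for left and right multiplication by $e$. The $q$-binomial theorem and (R4) give
$$D^lX^+_{j,s}=\prod_{p=0}^{l-1}(L-v^{1-l+2p}R)\,X^+_{j,s}=\sum_{p=0}^l(-1)^p{l\brack p}_ve^{l-p}X^+_{j,s}e^p=0.$$

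It remains to treat $x_s=X^+_{i,s}$ for $s<0$. We use descending induction on $s$, noting that $Dx_s=[x_0,x_s]_{v^2}$.

*Suppose $i$ is not exceptional.* With $d=\tilde d_i$ and $r=-d$, relation (R5) reads
$$Dx_s=-[x_{s+d},x_{-d}]_{v^2}.$$
For $s=-d$ this says $2Dx_{-d}=0$. For $s<-d$ the right side lies in $\mathcal N$ by induction. In both cases $x_s\in\mathcal N$.

*Suppose $i$ is exceptional*, so that $v=q$ and $\tilde d_i=1$. We begin with $y=x_{-1}$. Relation (R7) with $(r_1,r_2,r_3)=(-1,-1,0)$ gives
$$\big[[e,y]_{q^2},e\big]_{q^4}+\big[[e,e]_{q^2}+[x_1,y]_{q^2},\,y\big]_{q^4}=0.$$
Relation (R6) with $r=s=-1$ gives $[x_1,y]_{q^2}=(q^4-q^{-2})e^2$. Substituting and expanding, we get
$$\begin{aligned}0&=(1+q^6)\,eye-q^4e^2y-q^2ye^2+(1-q^2+q^4-q^{-2})(e^2y-q^4ye^2)\\&=(1-q^2-q^{-2})\big(e^2y-(q^2+q^4)\,eye+q^6ye^2\big)\\&=(1-q^2-q^{-2})\,D^2y.\end{aligned}$$
Thus $x_{-1}\in\mathcal N$. For $s\le-2$, relation (R6) with $r=-2$ reads
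$$Dx_s+[x_{s+2},x_{-2}]_{q^2}=(q^4-q^{-2})(x_{-1}x_{s+1}+x_{s+1}x_{-1}).$$
The right side lies in $\mathcal N$ by induction. If $s=-2$, the left side is $2Dx_s$. If $s<-2$, its second term lies in $\mathcal N$ by induction. In both cases $Dx_s\in\mathcal N$, so $x_s\in\mathcal N$. ∎

**Lemma 2.** *Let $u\in U^+_{<0}$ have weight $\beta$, with $(\alpha_i|\beta)>0$. If $[X^-_{i,0},u]=0$, then $u=0$.*

*Proof.* Suppose $x\in U$ satisfies $k_ixk_i^{-1}=v^mx$. Using $k_ie=v^2ek_i$, we find
$$DD'x=\big(e[f,x]-v^m[f,x]e\big)k_i,\qquad D'Dx=[f,\,ex-v^mxe]\,k_i.$$
Subtracting and using (R3), we obtain
$$(DD'-D'D)x=\big([e,f]x-v^mx[e,f]\big)k_i=[m]_v\,x.\tag{2}$$

Now let $m=(\alpha_i|\beta)/d_i$, a positive integer. Since $D'u=0$, induction on $l\geq1$ using (2) gives
$$D'D^lu=-\big([m]_v+[m+2]_v+\dots+[m+2l-2]_v\big)\,D^{l-1}u.$$
The coefficient is nonzero because $m>0$. So $D^lu=0$ implies $D^{l-1}u=0$. By Lemma 1, $D^lu=0$ for some $l$, and therefore $u=0$. ∎

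## 4. Separating the Cartan part

**Lemma 3.** *The map*
$$\psi(U^-)\otimes U^0\otimes\psi(U^+)\to V,\qquad y\otimes h\otimes x\mapsto y\,\psi(h)\,x,$$
*is injective.*

*Proof.* **Step 1.** *For $r>0$, the matrix $B_r=(b_{ijr})$, indexed by the $i,j\in I_0$ with $\tilde d_i\mid r$ and $\tilde d_j\mid r$, is invertible.*

Its entries are Laurent polynomials in $q$. At $q=1$ the entry $b_{ijr}$ equals $a_{ij}$, except that the diagonal entry at an exceptional vertex is $6$ instead of $2$ when $r$ is odd. So at $q=1$ the matrix $(d_ib_{ijr})$ is a principal submatrix of $(d_ia_{ij})$ plus a nonnegative diagonal matrix. It is therefore positive definite, and $\det B_r\ne0$.

**Step 2.** *The map $\mathcal H^+\otimes\psi(U^+)\to V$, $h\otimes x\mapsto\psi(h)x$, is injective.*

Let $S$ be the polynomial ring over $\mathbb C(q)$ in variables $z_{j,s}$, for $s>0$ and $\tilde d_j\mid s$. Let $p\mapsto p(H)$ be the surjection $S\to\mathcal H^+$ sending $z_{j,s}$ to $H_{j,s}$. It suffices to prove that
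$$\mu:S\otimes\psi(U^+)\to V,\qquad p\otimes x\mapsto\psi(p(H))\,x,$$
is injective. We first show that $\ker\mu$ is stable under differentiation in the first factor.

Let $\sum_ap_a\otimes\psi(u_a)\in\ker\mu$, with $u_a\in U^+$. Fix $i\in I_0$ and $r>0$ with $\tilde d_i\mid r$. Choose $N$ so large that each $w_a=t^{-N}(u_a)$ is a polynomial in the $X^+_{j,s}$ with $s\ge r$. By (P3), the element $\sum_ap_a(H)w_a$ lies in $\ker\psi$. So does its commutator with $H_{i,-r}$, which by (R2) is
$$\Big[H_{i,-r},\sum_ap_a(H)w_a\Big]=(C^{-r}-C^r)\sum_a(\partial_{i,r}p_a)(H)\,w_a+C^{-r}\sum_ap_a(H)\,w'_a.$$
Here
$$\partial_{i,r}=\sum_{j:\ \tilde d_j\mid r}\frac{b_{ijr}}{q_j-q_j^{-1}}\,\frac{\partial}{\partial z_{j,r}},$$
and $w'_a=C^r[H_{i,-r},w_a]$ is a polynomial in the $X^+_{j,s}$ with $s\ge0$.

By (P1), $\psi$ maps both sums on the right into $V^+$. By (V), we may apply $\psi$ and take the coefficient of $K_\delta^r$. This gives
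$$\sum_a(\partial_{i,r}p_a)(H)\,w_a\in\ker\psi.$$
Applying $t^N$ shows that $\sum_a\partial_{i,r}p_a\otimes\psi(u_a)\in\ker\mu$.

Thus $\ker\mu$ is stable under every $\partial_{i,r}\otimes1$. By Step 1 it is stable under every $\partial/\partial z_{j,r}\otimes1$. If it contained a nonzero element, differentiating along a monomial of top degree would produce an element $1\otimes x\in\ker\mu$ with $x\ne0$. This is impossible, since $\mu(1\otimes x)=x$.

**Step 3.** Applying $\Omega$ to Step 2 shows that $\psi(U^-)\otimes\mathcal H^-\to V$ is injective. Also, $\psi$ embeds $\mathcal T$ in $V^0$, by (V) and the linear independence of $\delta,\alpha_1,\dots,\alpha_n$. Consider the map
$$M:\big(\psi(U^-)\otimes\mathcal H^-\big)\otimes\mathcal T\otimes\big(\mathcal H^+\otimes\psi(U^+)\big)\to V$$
that applies $\psi$ to the three middle factors and then multiplies.

Let $W$ be the subspace of its domain obtained by replacing $\psi(U^\pm)$ with $\psi(U^\pm)\cap V^\pm$. On $W$, the map $M$ is a tensor product of three injections, into $V^-$, $V^0$ and $V^+$, followed by multiplication. By (V), $M$ is injective on $W$.

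By (P3), the bijection $\Theta=\theta\otimes t\otimes t\otimes t\otimes\theta$ of the domain satisfies $M\Theta=\theta M$. Now $t^{-1}$ raises the modes of the $X^+$ and lowers those of the $X^-$. So by (P1) and (P2), any given tensor is carried into $W$ by $\Theta^{-N}$ for large $N$. Hence $M$ is injective.

The lemma follows because $\mathcal H^-\otimes\mathcal T\otimes\mathcal H^+\to U^0$ is surjective, by (1). ∎

## 5. Proof of the Theorem

We first show that $\psi$ is injective on $U^+$. Suppose not, and choose
$$0\ne u\in U^+_\beta\cap\ker\psi$$
with $\beta=\sum_j n_j\alpha_j$ of minimal height. Since $U^+_0=\mathbb C(q)$, we have $\beta\neq0$, and so
$$0<(\beta|\beta)=\sum_jn_j(\alpha_j|\beta).$$
All $n_j$ are nonnegative, so $(\alpha_i|\beta)>0$ for some $i\in I_0$.

The automorphism $t$ preserves $U^+_\beta\cap\ker\psi$ and lowers the modes of all the $X^+_{j,s}$. Replacing $u$ by $t^N(u)$ for large $N$, we may assume that $u\in U^+_{<0}$.

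By minimality, $\psi$ is injective on $U^+_{\beta-\alpha_i}$. By Lemma 3, it is then injective on $U^0U^+_{\beta-\alpha_i}$. The commutator $[X^-_{i,0},u]$ lies in this space by (1), and it lies in the ideal $\ker\psi$. Hence $[X^-_{i,0},u]=0$. Lemma 2 now gives $u=0$, a contradiction.

So $\psi$ is injective on $U^+$, and by (P2) also on $U^-$. By Lemma 3, the composite
$$U^-\otimes U^0\otimes U^+\xrightarrow{\ \text{mult}\ }U\xrightarrow{\ \psi\ }V$$
is therefore injective. The first arrow is surjective by (1). Consequently the first arrow is bijective and $\psi$ is injective. Since $\psi$ is surjective, it is an isomorphism. ∎
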